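\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ERi}{ER_{\mathrm{ind}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Erd\H{o}s--Szekeres bound for induced Erd\H{o}s--Rado numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v{s}et\v{r}il and R\"odl proved that every ordered graph $H$ has a host graph in which each edge-coloring, with any number of colors, leaves a canonically colored induced copy of $H$. We show that if $H$ has $m$ vertices, then there is such a host with at most
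\[
m^{(1+o(1))m^2}
\]
vertices. This is optimal up to the constant factor in the exponent. For $H=K_m$ it lowers the Lefmann--R\"odl bound on the Erd\H{o}s--Rado number $ER(m)$ to the Erd\H{o}s--Szekeres bound for $m$ colors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical Ramsey theory.}
Ramsey's theorem fails when the number of colors may grow with the host graph, and Erd\H{o}s and Rado \cite{ER} determined what survives of it. Call an edge-coloring $\Delta$ of an ordered graph\footnote{An ordered graph is a graph with a linear order on its vertices, and copies must respect the order. We write $[n]=\{1,\dots,n\}$ and $\binom{n}{<d}=\sum_{i<d}\binom ni$. The symbol $\log$ denotes the logarithm to base $2$.} \emph{canonical} if one of the following statements holds for all pairs of edges $e,f$:
\begin{itemize}
\item $\Delta(e)=\Delta(f)$ (\emph{monochromatic});
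\item $\Delta(e)=\Delta(f)$ exactly when $\min e=\min f$ (\emph{min-colored});
\item $\Delta(e)=\Delta(f)$ exactly when $\max e=\max f$ (\emph{max-colored});
\item $\Delta(e)=\Delta(f)$ exactly when $e=f$ (\emph{rainbow}).
\end{itemize}

\begin{theorem}[Erd\H{o}s--Rado \cite{ER}]
For each $m\ge2$ there is a smallest integer $ER(m)$ such that every edge-coloring of the complete graph on $[ER(m)]$ is canonical on some copy of $K_m$.
\end{theorem}

The natural benchmark for $ER(m)$ is the $q$-color Ramsey number $R(m;q)$, for which the neighborhood-chasing argument of Erd\H{o}s and Szekeres \cite{ES} gives $R(m;q)\le q^{qm}$. One has
\begin{equation}\label{known}
R(m;m-2)\le ER(m)\le m^{O(m^2)},
\end{equation}
where the upper bound is due to Lefmann and R\"odl \cite{LR}. Dob\'ak and Mulrenin \cite{DM} found the order of the exponent in the bipartite problem, and singled out the order of $\log ER(m)$ as the main question left open. That question is answered by \eqref{known} together with the recent theorem of Yang and Mao \cite{YM} that $\log R(m;q)=\Theta(qm\log q)$. For off-diagonal and tripartite variants, see \cite{GHMS}.

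\subsection{The induced canonization theorem.}
Ne\v{s}et\v{r}il and R\"odl showed that canonization remains true for induced subgraphs.

\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl \cite{NR}]\label{NRthm}
For every ordered graph $H$ there is an ordered graph $G$ such that each coloring $\Delta\colon E(G)\to\N$ is canonical on some induced copy of $H$.
\end{theorem}

\noindent We call such a graph $G$ a \emph{host} for $H$. Let $\ERi(H)$ be the least order of a host, and let $\ERi(m)$ be the maximum of $\ERi(H)$ over all ordered graphs with $m$ vertices.

Theorem \ref{NRthm} was recently strengthened by Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos and Schacht \cite{ABRRSS}. These are existence results, and we know of no published bound on $\ERi(m)$. Even with two colors, an exponential bound for induced Ramsey numbers was a long-standing conjecture of Erd\H{o}s, settled in 2025 by Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{ACDFM}. Our main result determines the order of $\log\ERi(m)$.

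\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all large $m$,
\[
m^{(1/80-o(1))m^2}\le ER(m)\le \ERi(m)\le m^{m^2}\,2^{Cm^2\sqrt{\log m}}.
\]
Moreover, if $N$ is the integer part of the right-hand side, then with probability $1-O(1/N)$ the random graph $G(N,1/2)$ is a host for every ordered graph on $m$ vertices.
\end{theorem}

The lower bound is a direct consequence of \cite{YM}; the upper bound is the contribution of this paper. Its exponent $(1+o(1))m^2$ is that of the Erd\H{o}s--Szekeres bound for $R(m;m-2)$. To our knowledge this is new even for $ER(m)$, and by \eqref{known} the constant $1$ cannot be lowered without a power saving over the Erd\H{o}s--Szekeres bound itself.

The same leading constant holds for a bounded number of colors. Here \cite{ACDFM} gives $q^{O(qm)}$ vertices, and we obtain $q^{(1+o(1))qm}$ as $q\to\infty$.

\begin{theorem}\label{qcolors}
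There is an absolute constant $C$ such that, for all $q,m\ge2$, some ordered graph with at most $(Cq\log^2q)^{qm}$ vertices has the following property: every $q$-coloring of its edges leaves a monochromatic induced copy of each ordered graph on $m$ vertices.
\end{theorem}

The proof has two parts. The first is a form of neighborhood chasing for induced copies in a random graph, in which one step along a color of density $\eps$ retains a proportion $\Omega(\eps/\log^2(1/\eps))$ of the vertices. Adding one vertex at a time, with a union bound over the colorings of a smaller set, comes from \cite{ACDFM}. We control the new vertex by the first-moment form of the Sauer--Shelah inequality found by Nenadov \cite[Section 3]{Nen}; shattering is also used for this purpose in \cite{SW}.

The second part deals with rainbow copies. As in \cite{LR} and \cite{Babai}, rare colors make a small random sample rainbow. To use this directly, however, one needs almost all edges to have rare colors, and that spoils the exponent. We instead treat the rare colors together as one extra color, chase it inside the random sample, and transfer each step back to the full vertex set at a constant loss. The transfer uses the hard-core container argument of Campos and Samotij \cite{CS}, in the short form given in \cite{ACDFM}.

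Section \ref{lower} records the lower bound, Section \ref{upper} proves the upper bound and Theorem \ref{qcolors}, and Section \ref{concl} lists what remains open.

\section{The lower bound in Theorem \ref{main}}\label{lower}

If $G$ is a host for $K_m$, then so is the complete graph on $V(G)$. Hence $ER(m)=\ERi(K_m)\le\ERi(m)$. A canonical $K_m$ that is not monochromatic has at least $m-1$ colors, so $ER(m)\ge R(m;m-2)$. Yang and Mao \cite[Theorem 1.1]{YM} proved that $R(k;q)>q^{qk/80}$ for all $q\ge2$ and $k\ge3$. Taking $k=m$ and $q=m-2$ gives the stated bound. \qed

\section{The upper bound in Theorem \ref{main}}\label{upper}

Let $G=G(N,1/2)$ on the ordered set $[N]$. A \emph{copy of $H$ in $Y$} will always mean an induced ordered copy in $G[Y]$. For $J\subseteq G$, a \emph{$J$-copy} is a copy with all its edges in $J$. We write $H^-$ for $H$ with its first vertex deleted.

After renaming colors, every coloring of $G$ takes values in $[N^2]$. A copy \emph{avoids} a set $F$ of colors if none of its edges has a color in $F$. For $v\in Y$, let $d_c^+(v)$ and $d_c^-(v)$ count the edges of color $c$ from $v$ to later and to earlier vertices of $Y$, respectively. Finally, put
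\[
M=10^3(m\log N)^2\qquad\text{and}\qquad \gamma(\eps)=\frac{\eps}{2^{10}\log^2(1/\eps)}.
\]

\subsection{Neighborhood chasing for induced copies.}
The next proposition contains all that we need to know about $G$.

\begin{proposition}\label{host}
Let $m\ge2$ and $N\ge4$. With probability $1-O(1/N)$, uniformly in $m$, the following hold for every $0<\eps\le1/2$, every $Y\subseteq[N]$ of size $n\ge M/\eps^2$, and every ordered graph $H$ with between $2$ and $m$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G[Y]$ has at least $n^2/5$ edges.
\item If $J\subseteq G[Y]$ has at least $\eps n^2$ edges and $Y$ contains no $J$-copy of $H$, then some $Y'\subseteq Y$ with $|Y'|\ge\gamma(\eps)n$ contains no $J$-copy of $H^-$.
\item Let $\Delta\colon E(G)\to[N^2]$ and $F\subsetneq[N^2]$. Suppose that $Y$ contains no min-colored copy of $H$ avoiding $F$, and that
\[
\sum_{v\in Y}\max_{c\notin F}d_c^+(v)\ge\eps n^2.
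\]
Then there are $c\notin F$ and $Y'\subseteq Y$ with $|Y'|\ge\eps^2n/(32\log^2N)$ such that $Y'$ contains no min-colored copy of $H^-$ avoiding $F\cup\{c\}$.
\item The mirror image of \textup{(c)} holds, with max-colored copies, with $d_c^-$, and with the last vertex of $H$ deleted.
\end{enumerate}
\end{proposition}

To prepare for the proof, fix $U\subseteq Y\subseteq[N]$ with $|Y|=n$, fix $H$ and $d\ge1$, and condition on $G[U]$. Suppose that for each $v\in Y\setminus U$ we are given a fixed family $\cF_v$ of copies of $H^-$ in $U$. Call these families \emph{$d$-rich} if every $d$-subset of $U$ contains a member of every $\cF_v$.

Let $U_v=\{u\in U:u>v\}$. A set $A$ of neighbors of $v$ in $U_v$ is \emph{useless} if no member of $\cF_v$ inside $U_v$ forms, together with $v$, a copy of $H$ in which all neighbors of $v$ lie in $A$.

\begin{lemma}\label{shatter}
Let the families $\cF_v$ be $d$-rich and let $\ell\ge0$. With conditional probability at least $1-2^{-\ell}N^{-7n}$, every choice of useless sets $A_v$, one for each $v\in Y\setminus U$, satisfies
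\begin{equation}\label{useless}
\sum_{v\in Y\setminus U}|A_v|\le n\log\binom{n}{<d}+\ell+7n\log N.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$. Split each $K\in\cF_v$ inside $U_v$ into the set $P(K)$ of vertices corresponding to neighbors of the first vertex of $H$, and the remainder $Q(K)$. Call a pair $(A,B)$ of disjoint subsets of $U_v$ \emph{bad} if no such $K$ has $P(K)\subseteq A$ and $Q(K)\subseteq B$.

For $S\subseteq U_v$, the family $\{A\subseteq S:(A,S\setminus A)\text{ is bad}\}$ shatters no $d$-set $D\subseteq S$. Indeed, $D$ contains some $K\in\cF_v$, and no $A$ in the family can have $A\cap D=P(K)$. By the Sauer--Shelah inequality \cite{Sauer,Shelah}, the family therefore has at most $\binom{n}{<d}$ members. Summing over $S$, there are at most $2^{|U_v|}\binom n{<d}$ bad pairs.

The set $B$ of non-neighbors of $v$ in $U_v$ is uniformly random, and $A$ is useless exactly when $(A,B)$ is a bad pair. So the number $X_v$ of useless sets has expectation at most $\binom n{<d}$. The variables $X_v$ are independent. Subsets of useless sets are useless, so $\prod_vX_v\ge2^{\sum_v|A_v|}$ for any choice of useless sets. Markov's inequality, applied to $\prod_v X_v$, completes the proof.
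\end{proof}

\begin{proof}[Proof of Proposition \ref{host}]
By Hoeffding's inequality, (a) fails for a given $n$-set with probability at most $\exp(-4n^2/625)\le N^{-2n}$, and a union bound applies. Reversing the order does not change the distribution of $G$, so (d) follows from (c). Note that $n\ge m^2$ throughout.

\smallskip
\emph{Proof of \textup{(b)}.} Since $\gamma$ is increasing, we may assume that $e(J)=\eps n^2$. Write $\lambda=\log(1/\eps)\ge1$, $\gamma=\gamma(\eps)$ and $d=\lceil\gamma n\rceil$.

For each $n$ there are at most $N^n2^n2^{m^2}n^2\le N^{3n}$ choices of $(Y,U,H,\eps)$. Given these and $G[U]$, consider any $J'\subseteq G[U]$, and let every $\cF_v$ be the family of $J'$-copies of $H^-$ in $U$. If these families are $d$-rich, apply Lemma \ref{shatter} with
\[
\ell=\lambda\, e(J')+2\eps\binom{|U|}2 .
\]
The sum of $2^{-\ell}$ over all $J'$ is at most $\bigl((1+\eps)2^{-2\eps}\bigr)^{\binom{|U|}2}\le1$. Hence, with probability $1-O(1/N)$, inequality \eqref{useless} holds in all these cases at once. Assume that it does.

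Suppose that $Y$, $J$ and $H$ violate (b). For every $U\subseteq Y$, the families defined by $J'=J[U]$ are then $d$-rich. The set $A_v$ of $J$-neighbors of $v$ in $U_v$ is useless, since $Y$ has no $J$-copy of $H$. So \eqref{useless} holds for every $U\subseteq Y$.

Now average \eqref{useless} over a random set $U$ that contains each vertex of $Y$ independently with probability $\theta=1/(8\lambda)$. This gives
\[
\theta(1-\theta)\eps n^2\le n\log\binom n{<d}+(\lambda+1)\theta^2\eps n^2+7n\log N.
\]
We have $1-\theta-(\lambda+1)\theta\ge1/2$. Also $\binom n{<d}\le(e/\gamma)^{\gamma n}$ and $\log(e/\gamma)\le14\lambda$. Therefore
\[
\frac{\eps n^2}{16\lambda}\le\frac{\eps n^2}{64\lambda}+7n\log N.
\]
As $\eps\le1/\lambda$, it follows that $\eps^2n\le150\log N<M$, a contradiction.

\smallskip
\emph{Proof of \textup{(c)}.} For each $n$ there are at most $N^{5n}$ choices of $Y$, $U$, $H$, an integer $d\in[N]$, and colors $c_v\in[N^2]$ for $v\in Y$. Given these and $G[U]$, consider any map $\psi\colon E(G[U])\to\{0\}\cup[N^2]$. Let $\cF_v$ consist of the copies of $H^-$ in $U$ that are min-colored under $\psi$ and avoid $\{0,c_v\}$. If these families are $d$-rich, apply Lemma \ref{shatter} with $\ell=3\binom{|U|}2\log N$. There are at most $2^\ell$ maps $\psi$. So, with probability $1-O(1/N)$, inequality \eqref{useless} again holds in all cases at once.

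Suppose that (c) fails. Let $c_v\notin F$ maximize $d_c^+(v)$, and put $d=\lceil\eps^2n/(32\log^2N)\rceil$. For $U\subseteq Y$, obtain $\psi$ from $\Delta$ by changing the colors in $F$ to $0$. The resulting families are $d$-rich. The set $A_v$ of vertices of $U_v$ joined to $v$ in color $c_v$ is useless, since otherwise $Y$ would contain a min-colored copy of $H$ avoiding $F$.

Average \eqref{useless} as before, now with $\theta=\eps/(4\log N)\le1/8$. Using $\binom n{<d}\le N^{2(d-1)}$, we get
\[
\theta(1-\theta)\eps n^2\le\frac{\eps^2n^2}{16\log N}+\frac38\,\theta\eps n^2+7n\log N.
\]
Since $(1-\theta-3/8)\,\theta\eps\ge\eps^2/(8\log N)$, this gives $\eps^2n\le112\log^2N<M$, again a contradiction.
\end{proof}

With a bounded number of colors, parts (a) and (b) already suffice.

\begin{proof}[Proof of Theorem \ref{qcolors}]
Let $N=\lfloor(Cq\log^2q)^{qm}\rfloor$ and $\eps=1/(5q)$. If $C$ is large, then some $G$ satisfies Proposition \ref{host}, and
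\[
\gamma(\eps)^{qm}N\ge\tfrac12(C/2^{16})^{qm}\ge M/\eps^2.
\]
Suppose that a $q$-coloring has no monochromatic copy of an $m$-vertex ordered graph $H$. Start with $Y=[N]$ and $H_1=\dots=H_q=H$, and maintain the property that $Y$ has no copy of $H_c$ in color $c$, for each $c\in[q]$. By (a), some color $c$ has at least $\eps|Y|^2$ edges in $Y$. By (b), we may replace $H_c$ with $H_c^-$ and retain a proportion $\gamma(\eps)$ of $Y$. The displayed inequality allows $qm$ such steps. But a nonempty set contains a copy of the one-vertex graph, so each color can be used at most $m-2$ times.
\end{proof}

\subsection{Chasing inside a random sample.}
A random set $R$ is \emph{$p$-spread} if $\Prob[S\subseteq R]\le p^{|S|}$ for every set $S$. Let $\cI$ be a nonempty family of sets that is closed under taking subsets. We say that $Y$ is \emph{$p$-covered} by $\cI$ if there is a $p$-spread random set $R\subseteq Y$ that always belongs to $\cI$ and satisfies $\Prob[v\in R]\ge0.95p$ for all $v\in Y$. This property passes to subsets of $Y$.

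\begin{lemma}\label{container}
For every $\alpha>0$ there is $0<\beta<1/2$ with the following property. Let $0<p\le1$, and let $R\subseteq Y$ be a $p$-spread random member of $\cI$ with $\E|R|\ge\alpha p|Y|$. Then some $Y'\subseteq Y$ with $|Y'|\ge\beta|Y|$ is $\beta p$-covered by $\cI$.
\end{lemma}

\begin{proof}
Put $\mu=p|Y|$ and $\rho=\beta p$. Let $W$ contain each element of $Y$ independently with probability $\rho$, and let $f(T)=\Prob[W\cup T\in\cI]$. Call $T\subseteq Y$ a \emph{fingerprint} if $T\in\cI$ and $f(T)\le0.95^{|T|}$. The empty set is a fingerprint. Every fingerprint satisfies $f(T)\ge\Prob[W=\emptyset]\ge e^{-2\beta\mu}$, and hence $|T|\le40\beta\mu$.

For a fingerprint $T$, define
\[
Y_T=\{v\in Y:f(T\cup\{v\})\ge0.95f(T)\}.
\]
Let $W_T$ be $W$ conditioned on $W\cup T\in\cI$. Then $W_T\in\cI$, and
\[
\Prob[S\subseteq W_T]=\rho^{|S|}\,\frac{f(T\cup S)}{f(T)}\qquad\text{for all }S\subseteq Y.
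\]
This is at most $\rho^{|S|}$, and it is at least $0.95\rho$ when $S$ is a single element of $Y_T$. So $W_T\cap Y_T$ shows that $Y_T$ is $\rho$-covered. We are therefore done unless $|Y_T|<\beta|Y|$ for every fingerprint $T$, which we now assume.

If $T$ is a maximal fingerprint contained in $R$, then $R\subseteq Y_T$. Indeed, $T\subseteq Y_T$, and each $v\in R\setminus T$ has $f(T\cup\{v\})>0.95^{|T|+1}\ge0.95f(T)$. Since $R$ is $p$-spread, summing over fingerprints gives
\[
\E\,2^{|R|}\le\sum_T2^{|T|}\sum_{S\subseteq Y_T\setminus T}\Prob[T\cup S\subseteq R]\le e^{\beta\mu}\sum_T(2p)^{|T|}.
\]
The bound on $|T|$ shows that the last sum is at most
\[
\beta^{-40\beta\mu}\sum_{T\subseteq Y}(2\beta p)^{|T|}\le\beta^{-40\beta\mu}e^{2\beta\mu}.
\]
On the other hand, $\E\,2^{|R|}\ge2^{\alpha\mu}$ by Jensen's inequality. Thus $\alpha\ln2\le3\beta+40\beta\ln(1/\beta)$, which is false when $\beta$ is small.
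\end{proof}

From now on, $G$ is a fixed graph satisfying Proposition \ref{host}, and $\beta$ is the absolute constant that Lemma \ref{container} provides for $\alpha=\gamma(1/50)/1250$. For $Z\subseteq G$, let $\cI(Z,H)$ be the family of vertex sets containing no $Z$-copy of $H$.

\begin{lemma}\label{samplestep}
Let $H$ have between $2$ and $m$ vertices. Suppose that $Y$ spans at least $|Y|^2/10$ edges of $Z$ and is $p$-covered by $\cI(Z,H)$, where $p\le1$ and $p|Y|\ge10^5M$. Then some $Y'\subseteq Y$ with $|Y'|\ge\beta|Y|$ is $\beta p$-covered by $\cI(Z,H^-)$.
\end{lemma}

\begin{proof}
Let $R$ witness that $Y$ is $p$-covered, and put $\mu=p|Y|$. Spreadness gives $\E|R|^2\le\mu^2+\mu$ and $\E|R|^3\le2\mu^3$. Since $\E|R|\ge0.95\mu$, convexity gives $\E\binom{|R|}2\ge0.45\mu^2$. At most $0.4|Y|^2$ pairs in $Y$ are not edges of $Z$, and each lies in $R$ with probability at most $p^2$. Hence $\E\,e(Z[R])\ge\mu^2/20$.

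Let $\mathcal E$ be the event that $e(Z[R])\ge|R|^2/50$ and $|R|\ge\mu/10$. Outside $\mathcal E$ we have $e(Z[R])\le|R|^2/50+\mu^2/200$, so
\[
\frac{\mu^2}{20}\le\frac{\mu^2+\mu}{50}+\frac{\mu^2}{200}+\frac12\,\E\bigl[|R|^2\mathbf 1_{\mathcal E}\bigr].
\]
Thus $\E[|R|^2\mathbf 1_{\mathcal E}]\ge\mu^2/25$, and the Cauchy--Schwarz inequality yields
\[
\E\bigl[|R|\mathbf 1_{\mathcal E}\bigr]\ge\frac{\E[|R|^2\mathbf 1_{\mathcal E}]^2}{\E|R|^3}\ge\frac{\mu}{1250}.
\]
On $\mathcal E$, Proposition \ref{host}(b) applies to $R$ with $\eps=1/50$. It gives a set $R'\subseteq R$ in $\cI(Z,H^-)$ with $|R'|\ge\gamma(1/50)|R|$. Outside $\mathcal E$, put $R'=\emptyset$. Then $R'$ is $p$-spread and $\E|R'|\ge\alpha\mu$, so Lemma \ref{container} finishes the proof.
\end{proof}

\subsection{Completing the proof.}
Set
\[
L=m\sqrt{\log m},\qquad t=2^{3L},\qquad \tau=\frac1{8t^3},\qquad N=\bigl\lfloor m^{m^2}2^{CmL}\bigr\rfloor,
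\]
where the constant $C$ will be chosen at the end. Once $m$ is large in terms of $C$, we have
\begin{equation}\label{params}
\log N\le2L^2,\qquad 10^5M\le2^L,\qquad \beta^m\ge2^{-L},\qquad\frac{\tau^2}{32\log^2N}\ge2^{-19L}.
\end{equation}
In particular, $M/\tau^2\le2^{20L}$.

Suppose, for a contradiction, that $H$ has $m$ vertices and that $\Delta\colon E(G)\to[N^2]$ is canonical on no copy of $H$. We maintain a vertex set $Y$, two sets of colors $F$ and $F'$, and a final segment $H_c$ of $H$ for each $c\in F$, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item If $H_{\min}$ denotes $H$ without its first $|F|$ vertices, then $Y$ contains no min-colored copy of $H_{\min}$ avoiding $F$.
\item If $H_{\max}$ denotes $H$ without its last $|F'|$ vertices, then $Y$ contains no max-colored copy of $H_{\max}$ avoiding $F'$.
\item For each $c\in F$, the set $Y$ contains no copy of $H_c$ with all edges of color $c$.
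\end{enumerate}
These hold for $Y=[N]$ and $F=F'=\emptyset$, and they pass to subsets of $Y$. While $Y$ is nonempty, each of the graphs in (i)--(iii) has at least two vertices. In particular, $|F|,|F'|\le m-2$.

The process runs in rounds, and each round consists of one or more steps. When a step allows us to retain a proportion $\eta$ of $Y$, we keep exactly $\lceil\eta|Y|\rceil$ vertices. We stop as soon as $|Y|<2^{20L}$, even in the middle of a round. A round that begins with a set $Y_0$ of size $n$ takes one of two forms, where degrees are computed in $Y_0$.

\smallskip
\textbf{Case 1.} Suppose that
\[
\sum_{v\in Y_0}\max_{c\notin F}d_c^+(v)\ge\tau n^2\qquad\text{or}\qquad\sum_{v\in Y_0}\max_{c\notin F'}d_c^-(v)\ge\tau n^2.
\]
If the first inequality holds, Proposition \ref{host}(c) applied to $H_{\min}$ lets us add a color $c$ to $F$ while preserving (i). We put $H_c=H$, which satisfies (iii) because $H$ has no monochromatic copy. Otherwise, part (d) lets us add a color to $F'$ while preserving (ii). By \eqref{params}, either step retains a proportion $2^{-19L}$ of the vertices. This ends the round.

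\smallskip
\textbf{Case 2.} Suppose that both sums are smaller than $\tau n^2$. The sets $F$ and $F'$ will not change during this round. Let $Z$ consist of the edges whose colors are not in $F$.

Every color outside $F$ appears on fewer than $\tau n^2$ edges of $G[Y_0]$. We count three kinds of \emph{conflicts} in $Y_0$.
\begin{itemize}
\item There are at most $m\tau n^2$ edges with a color in $F'\setminus F$.
\item There are at most $\tau n^4$ pairs of disjoint edges with the same color outside $F$.
\item The number of pairs of intersecting edges with the same color outside $F\cup F'$ is at most
\[
\sum_{v\in Y_0}\ \sum_{c\notin F\cup F'}\bigl(d_c^+(v)^2+d_c^-(v)^2\bigr)\le2\tau n^3.
\]
\end{itemize}
Sample each vertex of $Y_0$ independently with probability $t/n$, and delete one vertex from each conflict in the sample. The remaining set $R$ is $(t/n)$-spread, and
\[
\E|R|\ge t-\tau(mt^2+2t^3+t^4)\ge t/2.
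\]
The edges of $Z[R]$ have pairwise distinct colors. As $H$ has no rainbow copy, it follows that $R\in\cI(Z,H)$. By Lemma \ref{container}, we may retain a proportion $\beta$ of $Y_0$ and obtain a set $Y$ satisfying
\begin{enumerate}[label=(\roman*),start=4]
\item $Y$ is $p$-covered by $\cI(Z,H_Z)$,
\end{enumerate}
where for now $p=\beta t/n$ and $H_Z=H$.

We keep (iv) for the rest of the round. While $|Y|>2^{-L}n$, we take one of the following two steps. At least one of them is available, since $G[Y]$ has at least $|Y|^2/5$ edges.

\emph{Color step.} If at least $|Y|^2/10$ edges of $G[Y]$ have colors in $F$, then some $c\in F$ appears on at least $|Y|^2/(10m)$ of them. By Proposition \ref{host}(b), we may replace $H_c$ with $H_c^-$ and retain a proportion $\gamma(1/(10m))$ of $Y$. Condition (iv) is inherited with the same $p$.

\emph{Sample step.} Otherwise, $Y$ spans at least $|Y|^2/10$ edges of $Z$. By Lemma \ref{samplestep}, we may replace $H_Z$ with $H_Z^-$ and $p$ with $\beta p$, and retain a proportion $\beta$ of $Y$.

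We must check that the lemma applies. Condition (iv) for a nonempty $Y$ forces $H_Z$ to have at least two vertices, so the round has at most $m-2$ sample steps. Hence $p\ge\beta^mt/n$ throughout. By \eqref{params}, before each step we have
\[
p|Y|\ge\beta^mt\,2^{-L}\ge2^L\ge10^5M,
\]
as required. The round ends when $|Y|\le2^{-L}n$.

\smallskip
Every step shrinks $Y$, so the process stops, and at that moment $0<|Y|<2^{20L}$. We now add up the losses in $\log|Y|$.
\begin{itemize}
\item Case 1 occurs at most $2m$ times, with a total loss of at most $38mL$.
\item Over the whole process, $F$ receives at most $m-2$ colors, and each is used in at most $m-2$ color steps. These steps lose at most
\[
m^2\log\frac1{\gamma(1/(10m))}=m^2\log m+O(m^2\log\log m).
\]
\item Each completed round in Case 2 decreases $\log|Y|$ by at least $L$, so there are at most $1+(\log N)/L\le1+2L$ such rounds. In each of them, the opening step and the sample steps together lose at most $m\log(1/\beta)$.
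\end{itemize}
The total loss is at most $m^2\log m+C_0mL$, where $C_0$ is an absolute constant that does not depend on $C$. Take $C=C_0+1$. Then the final set has $\log|Y|\ge mL-1>20L$, a contradiction. So every graph satisfying Proposition \ref{host} is a host for every ordered graph on $m$ vertices. \qed

\section{Concluding remarks}\label{concl}

Theorem \ref{main} does not determine the constant in the exponent. It places $\log R(m;m-2)$, $\log ER(m)$ and $\log\ERi(m)$ between $(1/80-o(1))\,m^2\log m$ and $(1+o(1))\,m^2\log m$. If the Erd\H{o}s--Szekeres exponent for $R(m;m-2)$ is asymptotically correct, then all three are asymptotic to $m^2\log m$. Known improvements of the Erd\H{o}s--Szekeres bound, such as \cite{BBC}, do not affect this leading term. We do not know whether $\log ER(m)\sim\log R(m;m-2)$ can be proved without determining either side.

The proof never uses that the same graph $H$ is forbidden in all four patterns. It therefore shows that, for each coloring of $G$, a single pattern occurs on induced copies of all ordered graphs with $m$ vertices.

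Finally, the hosts in \cite{NR} and \cite{ABRRSS} can be chosen with the same clique number as $H$, whereas ours contain much larger cliques.

\begin{problem}
Does every ordered graph $H$ on $m$ vertices have a host with $m^{O(m^2)}$ vertices and the same clique number as $H$?
\end{problem}

\end{document}
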